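\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{\bf Massive Boson-Fermion Degeneracy at All Radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known non-supersymmetric string vacua with Massive Spectrum Degeneracy Symmetry ($MSDS$) sit at the string scale, and the deformations that lead to higher dimensions generically destroy the degeneracy. We construct type II, heterotic and orientifold vacua in two dimensions whose $MSDS$ is exact on the whole geometric moduli space. They have no supersymmetry and no tachyon, their one-loop partition function is a non-zero integer independent of the moduli, and they decompactify to four, six, eight and ten dimensions. We also classify the symmetric toroidal orbifolds of type II strings whose massive levels are degenerate at all volumes. This happens exactly when a second world-sheet supercurrent of weight $3/2$ survives the projection. In the absence of supersymmetry, the holonomy must then preserve a Lie bracket of type $su(3)$, $su(2)^2\oplus\R^2$ or $su(2)\oplus\R^5$ on a half-spin representation of $Spin(8)$.
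\end{abstract}

\section{Introduction}

Boson-fermion degeneracy in superstring theory rests on the triality of $Spin(8)$. A compactification is supersymmetric when its holonomy fixes a spinor, and this spinor identifies the vector representation with a half-spin representation. In \cite{K}, Kounnas found two-dimensional vacua that are degenerate for another reason, the identity
\begin{equation}\label{24}
V_{24}-S_{24}=24
\end{equation}
between level-one characters of $SO(24)$. Their massive states are paired and their massless states are not.

We call a vacuum \emph{massively degenerate} if $n_B=n_F$ at every level with $M^2\neq0$. This excludes tachyons. As in \cite{FKT}, an $MSDS$ vacuum is a massively degenerate one with $n_B\ne n_F$ at the massless level. We are interested in those without supersymmetry.

The $\Z_2^N$ orbifolds of the vacua of \cite{K} that keep $MSDS$ were classified in \cite{FK}. All of them have their eight radii at the fermionic point. Their marginal deformations were studied in \cite{FKT}, where tachyon-free paths to four dimensions were found, but the degeneracy is generically lost away from the starting point. The hybrid models of \cite{FKT} combine $MSDS$ on one side of the string with ordinary supersymmetry on the other. To our knowledge, no non-supersymmetric vacuum was known to keep $MSDS$ along a decompactification.

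This work establishes two results.
\begin{itemize}
\item \emph{$MSDS$ does not require a string-scale internal space.} On a non-supersymmetric orbifold $T^8/(\Z_3\times\Z_3)$ it is exact for all values of the four radii, in type II, heterotic and orientifold theories.
\item \emph{For symmetric toroidal orbifolds of type II strings, the correspondence proposed in \cite{K} between $MSDS$ and a spectral-flow current is an equivalence.} Degeneracy on any interval of volumes forces the existence of the current, and this determines the possible holonomy groups.
\end{itemize}

Several ingredients come from earlier work. The idea of preserving different supercharges in different orbifold sectors is due to Kachru, Kumar and Silverstein \cite{KKS}. It was shown to fail for symmetric six-dimensional orbifolds in \cite{GN}, and it has been realized in asymmetric type II orbifolds in \cite{LMT}. Those papers aim at a vanishing partition function. Here the unpaired states come precisely from the sectors that preserve no supercharge. The relation between triality isometries and eight-dimensional Lie algebras is due to Witt \cite{Witt}. Constant partition functions are familiar from \emph{supersymmetric} compactifications on eight-manifolds \cite{SVW}.

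\section{An $MSDS$ vacuum with free radii}

\subsection{Orbifold blocks and a $\theta$-function identity}

Let $P$ be a finite group of affine isometries of a flat torus $T^8$, together with a homomorphism to $Spin(8)$ that lifts the linear part of the action. Its image $G$ is the \emph{holonomy group}. Shifts and Scherk--Schwarz twists are included in this definition. We consider the left-right symmetric orbifold \cite{DHVW}, without discrete torsion. Its \emph{geometric moduli} are the invariant constant metrics and $B$-fields.

We write $v,s,c$ for the three eight-dimensional representations of $Spin(8)$ and for their characters. If $g=e^{2\pi i a}$ with $a\in\R^4$, then $s(g)-c(g)=\prod_i2\sin\pi a_i$. By triality,
\begin{equation}\label{det}
(s-c)^2=\det(1-g|_v),\qquad (v-s)^2=\det(1-g|_c),\qquad (v-c)^2=\det(1-g|_s).
\end{equation}
Supersymmetry requires a spinor fixed by all of $G$. We shall use the weaker condition
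\begin{equation}\label{F}
\text{each element of $G$ fixes a non-zero spinor, i.e.}\quad (v-s)(v-c)=0\ \text{ on } G. \tag{F}
\end{equation}

Two commuting elements of $Spin(8)$ lie in a common maximal torus, so we may write $g=e^{2\pi ia}$ and $h=e^{2\pi ib}$. Let $O,V,S,C$ be the four classes of the $D_4$ weight lattice, with $(\frac12,\frac12,\frac12,\frac12)\in S$. The fermionic blocks twisted by $g$, with $h$ inserted in the trace, are
\begin{equation}
X_{g,h}=\frac1{\eta^4}\sum_{\lambda\in X}q^{\frac12(\lambda+a)^2}e^{2\pi i\lambda\cdot b},\qquad X=O,V,S,C .
\end{equation}
Another choice of $a$ and $b$ changes them by a common phase. We often drop the subscripts. Put $u=a\tau+b$, and let $\pm\mu_1,\dots,\pm\mu_4$ be the weights of $c$. The Riemann identity gives
\begin{equation}\label{riem}
S-C=\frac{q^{a^2/2}}{\eta^4}\prod_{i}\theta_1(u_i),\qquad
V-S=\pm\frac{q^{a^2/2}}{\eta^4}\prod_{j}\theta_1(\mu_j\cdot u).
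\end{equation}
Let $\|x\|$ be the distance from $x$ to the nearest integer, and define
\begin{equation}\label{E}
E_X(g)=\min_{\lambda\in X}\tfrac12(\lambda+a)^2,\qquad
E_R(g)=\min(E_S,E_C)=\tfrac12\sum_i\big(\tfrac12-\|a_i\|\big)^2 .
\end{equation}
The Ramond ground state has zero energy. The lowest left-moving Neveu--Schwarz state allowed by the GSO projection therefore has energy $E_V-E_R+\frac12p_L^2$.

Suppose that $g$ fixes a vector of $c$, so that $\mu\cdot a\in\Z$ for some weight $\mu$ of $c$. The reflection in $\mu$ exchanges $V$ and $S$, and it moves $a$ by a multiple of $2\mu\in O$. It therefore maps $V+a$ onto $S+a$. The same holds with $s$ and $c$ exchanged:
\begin{equation}\label{refl}
\begin{aligned}
g\text{ fixes a vector of }c&\ \Longrightarrow\ V_{g,1}=S_{g,1},\quad E_V=E_S,\\
g\text{ fixes a vector of }s&\ \Longrightarrow\ V_{g,1}=C_{g,1},\quad E_V=E_C .
\end{aligned}
\end{equation}
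In both cases $E_V\ge E_R$. The following identity plays the role of (\ref{24}).

\begin{lemma}\label{L1}
Let $G\subset Spin(8)$ be a finite group satisfying \eqref{F}, and let $g,h\in G$ commute. If $g$ and $h$ have a common fixed vector in $v$, then $V=S=C$. Otherwise
\begin{equation}\label{R}
R_{g,h}=\frac{V_{g,h}-S_{g,h}}{S_{g,h}-C_{g,h}}
\end{equation}
is independent of $\tau$, and $R_{g,h}=R_{g,gh}=R_{h,g^{-1}}$.
\end{lemma}

\begin{proof}
In the first case (\ref{det}) gives $s=c$ on the group generated by $g$ and $h$, and then \eqref{F} gives $v=s=c$. This group therefore also fixes a vector of $c$, and both products in (\ref{riem}) vanish.

In the second case the denominator has no zero in the upper half-plane. Since $\sum_iu_i^2=\sum_j(\mu_j\cdot u)^2$, the automorphy factors of the $\theta_1$'s cancel, and
\[
R_{g,h}(\tau+1)=R_{g,gh}(\tau),\qquad R_{g,h}(-1/\tau)=R_{h,g^{-1}}(\tau).
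\]
Thus $R_{g,h}$ is a modular function for a subgroup of finite index. Its behaviour at any cusp is that of some $R_{g',h'}$ at $i\infty$, with $g'\in G$. There $\eta^4(S-C)$ starts with a non-zero multiple of $q^{E_R}$, while $\eta^4(V-S)=O(q^{E_R})$ by (\ref{refl}). A holomorphic modular function that is bounded at all cusps is constant.
\end{proof}

Sectors with a common fixed vector thus drop out of the partition function. These are the only sectors in which momenta and windings contribute. In any other sector the classical solutions are the constant maps to the $N_{g,h}$ common fixed points on $T^8$, and the bosons contribute $N_{g,h}/|S-C|^2$. Denoting the sum over these commuting pairs of $P$ by $\sum'$, we obtain
\begin{equation}\label{ZII}
Z_{IIB}=\frac1{|P|}\sum{}'\,N_{g,h}\,|R_{g,h}|^2,\qquad
Z_{IIA}=\frac1{|P|}\sum{}'\,N_{g,h}\,R_{g,h}\,(\bar R_{g,h}+1).
\end{equation}
These integrands depend neither on $\tau$ nor on the geometric moduli. The spectrum is massively degenerate, and $Z$ is the massless value of $n_B-n_F$.

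\subsection{The type II vacuum}

Take four hexagonal two-tori of arbitrary areas. Let $P=G=\Z_3\times\Z_3$ be generated by $g=e^{2\pi ia}$ and $h=e^{2\pi ib}$, with
\begin{equation}\label{ab}
a=\tfrac13(0,1,1,-2),\qquad b=\tfrac13(-2,0,1,-1).
\end{equation}
Both have order three in $Spin(8)$. Modulo integers, the twists of $gh$ and $gh^{-1}$ are $\frac13(1,1,2,0)$ and $\frac13(2,1,0,2)$. So each of the eight non-trivial elements fixes one two-torus and acts on the other three as the usual $\Z_3\subset SU(3)$. In particular \eqref{F} holds, and $v=s=c=-1$ on these elements.

The number of invariant spinors of each chirality is $(8-8)/9=0$. Twisted sectors cannot supply a supercharge, because their right-moving weight is positive. \emph{The vacuum has no supersymmetry.} Its geometric moduli are four areas and four $B$-fields.

The sum $\sum'$ runs over the $48$ pairs that generate $G$, and each has $N=3^4=81$. They form two modular orbits of $24$ pairs, represented by $(g,h)$ and $(g,h^{-1})$. By Lemma~\ref{L1} it suffices to evaluate $R$ at $\tau=i\infty$. With $\omega=e^{2\pi i/3}$, the lowest states of the $g$-twisted sector are
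\begin{equation}\label{table}
\begin{array}{c|c|c|c}
X&\lambda&\frac12(\lambda+a)^2&e^{2\pi i\lambda\cdot b}\\ \hline
V&(0,0,0,1)&1/6&\omega^2\\
S&\frac12(1,-1,-1,1)&1/6&\omega\\
C&\frac12(-1,-1,-1,1)&1/6&1
\end{array}
\end{equation}
while $E_O=1/3$. Hence $R_{g,h}=(\omega^2-\omega)/(\omega-1)=\omega$, and $R_{g,h^{-1}}=\omega^2$. Equation (\ref{ZII}) becomes
\begin{equation}
Z_{IIB}=\frac{81}{9}\cdot48=432,\qquad
Z_{IIA}=\frac{81}{9}\cdot24\,(-\omega-\omega^2)=216 .
\end{equation}

These numbers can be checked on the massless spectrum.
\begin{itemize}
\item The untwisted bosons and fermions cancel, because $v\cong s\cong c$.
\item Each of the eight twisted sectors has $27$ fixed two-tori, all preserved by $G$. By (\ref{table}), the invariant massless states on each torus are $V\bar V$ and $S\bar S$ in type IIB, and $V\bar V$ alone in type IIA. There are no massless twisted fermions.
\end{itemize}
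The totals are $8\cdot27\cdot2=432$ and $8\cdot27=216$.

\subsection{Chiral superconformal algebra and spectral flow}\label{sf}

The degeneracy is produced by an explicit operator. Suppose that $v\cong s$ as representations of $G$, as in the example, and let $M_{i\alpha}$ be an orthogonal intertwiner. The spin fields $\Sigma^\alpha$ in the representation $s$ have weight $1/2$. By triality they are eight free fermions with the same stress tensor as the $\psi^i$, and their Ramond sector is $V\oplus C$. There are then two $G$-invariant currents of weight $3/2$:
\begin{equation}\label{TF}
T_F=i\,\psi^i\,\partial X^i,\qquad \widetilde T_F=i\,M_{i\alpha}\,\Sigma^\alpha\,\partial X^i .
\end{equation}
Since $M$ is orthogonal, both have the free-field operator product
\begin{equation}\label{ope}
\widetilde T_F(z)\,\widetilde T_F(w)\sim\frac{8}{(z-w)^3}+\frac{2T_B(w)}{z-w}.
\end{equation}
Conversely, a current of the form $\widetilde T_F$ satisfies (\ref{ope}) only if $M$ is orthogonal. It is invariant only if $M$ is an intertwiner.

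Being invariant, the currents have zero modes in every twisted sector, and these commute with the orbifold projection:
\begin{equation}
\widetilde Q:\ V\leftrightarrow C,\qquad Q:\ C\leftrightarrow S,\qquad
\widetilde Q^2=Q^2=L_0-\tfrac12 .
\end{equation}
The operator $L_0-\frac12$ is the left-moving energy, which equals $\alpha'M^2/4$ on physical states. Therefore
\begin{itemize}
\item $Q\widetilde Q$ maps the left-moving bosons $V$ bijectively onto the fermions $S$ at every massive level;
\item $\widetilde Q$ annihilates the massless states, which need not be paired.
\end{itemize}
If instead $v\cong c$, the same construction gives a $\widetilde Q$ that exchanges $V$ and $S$ directly.

The current $\widetilde T_F$ is the counterpart of the $SO(24)$ spin field of \cite{K}, a suitable component of which also satisfies (\ref{ope}) \cite{Duncan}. The difference is that (\ref{TF}) contains no lattice vertex operator, so it exists for all values of the moduli.

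\section{The heterotic $MSDS$ vacua}

Lemma~\ref{L1} involves only the left-movers. Let $G$ satisfy \eqref{F}, and choose any modular invariant embedding of $P$ in the gauge group, with gauge blocks $W_{g,h}$. Then
\begin{equation}\label{Zhet}
Z_{Het}=\frac1{|P|}\sum{}'\,N_{g,h}\,R_{g,h}\;\overline{\left(\frac{W_{g,h}}{S_{g,h}-C_{g,h}}\right)} .
\end{equation}
This function is antiholomorphic and independent of the geometric moduli. All its terms have zero left-moving energy, so level matching leaves only the massless level. The vacuum is massively degenerate.

We evaluate (\ref{Zhet}) for the orbifold (\ref{ab}) with the standard embedding. Modular transformations mix the four ratios $X/(S-C)$ linearly and send generating pairs to generating pairs. Every non-trivial element of $G$ has $E_X\ge E_R=1/6$ for all four classes. The argument of Lemma~\ref{L1} shows that each ratio is constant. For the pair $(g,h)$, (\ref{table}) then gives the exact relation
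\begin{equation}
O:V:S:C=0:\omega^2:\omega:1 .
\end{equation}

For $Spin(32)/\Z_2$ we have $W=O\,O_{24}+V\,V_{24}+S\,S_{24}+C\,C_{24}$. Using $C_{24}=S_{24}$ and (\ref{24}),
\begin{equation}
\frac{W}{S-C}=\frac{\omega^2\,(V_{24}-S_{24})}{\omega-1}=\frac{24\,\omega^2}{\omega-1}.
\end{equation}
The identity of \cite{K} reappears here on the gauge side. The pair $(g,h)$ contributes $81\cdot24/(1-\omega)$ to the sum, and the second orbit gives the complex conjugate. Thus
\begin{equation}
Z_{Het}=\frac{81}{9}\cdot24\left(\frac{24}{1-\omega}+\frac{24}{1-\omega^2}\right)=5184 .
\end{equation}
The gauge group is $SO(24)\times U(1)^4$. The result corresponds to one unpaired scalar in the vector of $SO(24)$ for each twisted sector and fixed torus: $5184=8\cdot27\cdot24$.

For $E_8\times E_8$, the block $W$ contains the factor $\omega^2V_8+\omega S_8+C_8$, which vanishes by the Jacobi identity. This non-supersymmetric vacuum has $Z_{Het}=0$ for all moduli, so its massless level is degenerate as well.

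In two dimensions, the parity-odd part of the torus amplitude can produce a tadpole for the $B$-field \cite{VW,SVW}. It consists of the terms with exactly one odd spin structure. In the vacua above these terms are proportional to $2R+1=\pm i\sqrt3$ or to $24/(\omega-\omega^2)$. They are purely imaginary and cancel between the two orbits.

\subsection{The type II orientifold}

Set the $B$-fields to zero and divide the type IIB vacuum by world-sheet parity. Since $G$ has odd order, there are only O9-planes, and only the untwisted sector contributes to the Klein bottle.

Each Klein bottle, annulus or M\"obius amplitude involves a single $k\in G$. For $k\neq1$ it is an amplitude of the orientifold on $T^2\times T^6/\Z_3$. The tadpole conditions are therefore the known ones \cite{Z3}:
\begin{equation}
{\rm Tr}\,\gamma_1=32,\qquad {\rm Tr}\,\gamma_k=-4\quad(k\neq1).
\end{equation}
They are solved by taking the Chan--Paton representation to be four copies of $v$. The gauge group is $U(4)^4$. All three amplitudes are proportional to blocks $V_{1,k}-S_{1,k}$, which vanish by Lemma~\ref{L1}. For all four radii we are left with
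\begin{equation}
Z_{Orient}=\tfrac12Z_{IIB}=216 .
\end{equation}

\section{Marginal deformations that preserve $MSDS$}

\subsection{Decompactification}

The fundamental domain has area $\pi/3$. In all the vacua above, the one-loop modular integral is therefore $\frac\pi3Z$, and it gives no potential to the geometric moduli. Making one, two, three or four of the tori large leads to four, six, eight or ten dimensions, with exact $MSDS$ at every finite value of the radii.

Projection on the first torus presents the orbifold (\ref{ab}) as a fibration over $T^2/\Z_3$, with generic fibre $T^6/\Z_3$. When the base is large, we obtain the familiar four-dimensional $\Z_3$ orbifold theory, placed on $\R^{1,1}\times T^2/\Z_3$ with a twist that removes every supercharge. A four-dimensional field has one Kaluza--Klein mode for each orbit of non-zero momenta, whatever its $\Z_3$ charge. Only neutral fields keep a zero mode. This is the field theory picture of the degeneracy, and Lemma~\ref{L1} extends it to the full string spectrum.

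\subsection{Classification}

\begin{theorem}
For type IIA or IIB strings on a symmetric orbifold $T^8/P$ with holonomy group $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] For some invariant metric and $B=0$, the spectrum is massively degenerate on an open interval of the overall scale.
\item[(b)] The spectrum is massively degenerate for all values of the geometric moduli.
\item[(c)] Each element of $G$ fixes a non-zero spinor.
\item[(d)] $v\cong s$ or $v\cong c$ as representations of $G$.
\item[(e)] There is an invariant supercurrent $\widetilde T_F$ of the form \eqref{TF}, built from the spin fields of one of the two chiralities and satisfying \eqref{ope}.
\item[(f)] Either $G$ fixes a non-zero spinor, or $s$ or $c$ carries a $G$-invariant Lie bracket, with ad-invariant metric, of type
\[
su(3),\qquad su(2)\oplus su(2)\oplus\R^2\qquad\text{or}\qquad su(2)\oplus\R^5 .
\]
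\end{enumerate}
When these conditions hold, the partition function is the constant \eqref{ZII}.
\end{theorem}

The proof needs a converse to (\ref{refl}).

\begin{lemma}\label{L2}
If $g\in Spin(8)$ has finite order and fixes no spinor, then $E_V<E_R$ for some power of $g$.
\end{lemma}

\begin{proof}
Suppose that $E_V\ge E_R$ for all powers. If $g$ fixes no vector, the proof of Lemma~\ref{L1} shows that $R_{1,g}$ is constant. But
\[
R_{1,g}=\frac{v-s}{s-c}\prod_{n\ge1}\frac{\det(1-q^ng|_c)}{\det(1-q^ng|_v)}
=\frac{v-s}{s-c}\,\big(1+(v-c)\,q+\cdots\big),
\]
and $(v-s)(v-c)\ne0$ at $g$ by (\ref{det}). This is a contradiction.

If $g$ fixes a vector, replace each factor $\theta_1(0)$ in the denominator of $R_{1,g}$ by $\eta^3$. The orders of the denominator at the cusps are still given by $E_R$. We obtain a non-zero holomorphic modular form of negative weight that is bounded at all cusps, which is impossible.
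\end{proof}

\begin{proof}[Proof of the theorem]
Equation (\ref{ZII}) gives (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is clear.

Assume (a), and let $\ell$ be the overall scale. For $B=0$, the orbifold projection and level matching do not depend on $\ell$, and each mass has the form $M^2=A_0+A_1\ell^2+A_2\ell^{-2}$ with $A_1,A_2\geq0$. For each $t>0$, the supertrace of $e^{-tM^2}$ over physical states is then real-analytic in $\ell$. It is independent of $t$ for $\ell$ in an interval, and hence for all $\ell>0$.

If (c) fails, Lemma~\ref{L2} provides a twisted sector with $E_V<E_R$. In this sector take zero momentum and any allowed winding, so that $p_L^2=p_R^2\propto\ell^2$. The lowest left- and right-moving Neveu--Schwarz levels carry complex conjugate representations of the centralizer. Their product therefore contains an invariant, level-matched state, which is tachyonic for small $\ell$. Fermions have $M^2\ge0$ and cannot cancel it. The supertrace then depends on $t$, a contradiction. Thus (a)$\Rightarrow$(c).

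Equation (\ref{det}) gives (d)$\Rightarrow$(c), and the converse is proved in Section~\ref{chir}. The equivalence of (d) and (e) was shown in Section~\ref{sf}.

For (f) we use the following result of Witt \cite[Section 2]{Witt}. A three-form of unit norm on $\R^8$ maps one half-spin space isometrically onto the other if and only if its components satisfy the Jacobi identity. The resulting Lie algebras are the three listed in (f). By triality we may apply this with $c$ in the role of $\R^8$, so that ${\rm Hom}(v,s)=c\oplus\Lambda^3c$. If $v\cong s$ and $G$ fixes no vector of $c$, an orthogonal intertwiner is an invariant three-form, and hence an invariant bracket. Conversely, an invariant spinor or bracket gives an intertwiner. The case $v\cong c$ is the same.
\end{proof}

The Jacobi identity enters here as it does in the fermionic supercurrent $f_{abc}\chi^a\chi^b\chi^c$ of \cite{ABKW,K}, but in dimension $8$ instead of $24$. We add three remarks.
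\begin{itemize}
\item The orbifold (\ref{ab}) is of type $su(3)$. Its group acts as conjugation by the clock and shift matrices.
\item An example of type $su(2)\oplus\R^5$ is $\Z_4\times\Z_2$ acting on four square tori, with $a=\frac14(1,1,1,-3)$ and $b=\frac12(1,1,0,0)$. On $s$ it acts through $\Z_2\times\Z_2$, and all three non-trivial characters occur while the trivial one does not. On $c$ it contains $-1$. It has no supersymmetry, and $Z_{IIB}>0$ because $R_{g,1}=-1$.
\item No non-supersymmetric example has $G=\Z_2^N$. An involution has trace $0$ or $\pm8$ on a half-spin representation, and $-8$ is excluded if it fixes a vector there. By (d), one half-spin character is then non-negative on $G$, so it contains the trivial representation.
\end{itemize}

\subsection{The chirality of the fixed spinors}\label{chir}

It remains to prove (c)$\Rightarrow$(d). Put $\alpha=v-s$ and $\beta=v-c$.

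\begin{proposition}
If $\alpha\beta=0$ on a finite group $G\subset Spin(8)$, then $\alpha=0$ on $G$ or $\beta=0$ on $G$.
\end{proposition}

By (\ref{det}), the elements of such a group are of three kinds.
\begin{itemize}
\item \emph{Neutral} elements have $\alpha=\beta=0$. They are exactly those that fix a vector of $v$.
\item \emph{$\alpha$-elements} have $\alpha\ne0$. They fix a vector of $s$, but none of $v$ or $c$.
\item \emph{$\beta$-elements} have $\beta\neq0$. They fix a vector of $c$, but none of $v$ or $s$.
\end{itemize}
Suppose that $G$ contains an $\alpha$-element $g$ and a $\beta$-element $h$. We may assume that they generate $G$. Note that $G$ fixes no spinor. We derive a contradiction in six steps.

\medskip\noindent
{\bf 1. In a group satisfying (F), an $\alpha$-element never commutes with a $\beta$-element.}
Suppose that $g$ and $h$ lie in a common torus. Since $h$ fixes no vector of $v$ or $s$, each of $S-C$ and $V-C$ has a single lowest term in the $h$-twisted sector. By (\ref{refl}) these terms have the same order. Evaluating at $i\infty$ and using $R_{h,1}=0$, we find
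\[
R_{h,k}+1=\xi(k),\qquad k\in G,
\]
where $\xi$ is a character of the torus. The same argument applied to $V-S$ gives $|R_{k,h^{-1}}|=1$ for every $\alpha$-element $k$. Since $R_{h,k}=R_{k,h^{-1}}$, every $\alpha$-element satisfies $\xi(k)=e^{\pm i\pi/3}$.

It follows that $g^2$ and $g^3$ are not $\alpha$-elements. They fix a vector of $s$, so they are neutral. Hence $g=e^{2\pi ia}$ has eigenvalues $-1$ and $\omega$ on $v$, say $\|a_1\|=\frac12$ and $\|a_2\|=\frac13$.

Next, $R_{g,h^{-1}}+1\neq0$ and $E_V(g)=E_C(g)$ force $E_V(g)=E_R(g)$. Because $\|a_1\|=\frac12$, we have $E_V=\frac12\sum_i\|a_i\|^2$. Comparison with (\ref{E}) gives $\sum_i\|a_i\|=1$, that is,
\[
\|a_3\|+\|a_4\|=\tfrac16,\qquad a_3,a_4\notin\Z .
\]
The same holds for $g^m$ whenever $m$ is prime to the order of $g$. The denominator $n$ of $a_3$ is at least $7$. We can choose $m$ so that $ma_3$ has numerator $\frac{n-1}2$, $\frac n2-1$ or $\frac n2-2$, according to $n$ modulo $4$. Then $\|ma_3\|>\frac16$, a contradiction.

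\medskip\noindent
{\bf 2. Multiplicities.}
Let $v_\rho,s_\rho,c_\rho$ be the multiplicities of a real irreducible representation $\rho$. Averaging $\alpha\beta=0$ over $G$ gives
\[
\sum_\rho w_\rho\,(v_\rho-s_\rho)(v_\rho-c_\rho)=0,\qquad w_\rho>0 .
\]
A term is negative only if $v_\rho$ lies strictly between $s_\rho$ and $c_\rho$. Hence:
\begin{quote}
$(*)$ If $s_\rho,c_\rho\le v_\rho$ for every constituent $\rho$ of $v$, then each constituent has $s_\rho=v_\rho$ or $c_\rho=v_\rho$.
\end{quote}
In particular $v$ is reducible. Since $g$ and $h$ have no eigenvalue $1$ on $v$, their determinant on an invariant subspace $A$ is $(-1)^{\dim A}$.

\medskip\noindent
{\bf 3. Constituents of odd dimension.}
Let $A\subset v$ be invariant and of odd dimension, and put $\chi=\det A$. Clifford multiplication by the volume form of $A$ gives $c\cong s\otimes\chi$. The subgroup $G_0=\ker\chi$ consists of neutral elements, so $v\cong s$ on $G_0$.

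If $\dim A=1$, then $G_0$ fixes a vector of $s$. So $s$ contains $1$ or $\chi$, and $G$ fixes a spinor, which is excluded.

If $v=A\oplus B$ with irreducible summands of dimensions $3$ and $5$, both remain irreducible on $G_0$. Hence $s=A\chi^i\oplus B\chi^j$. The condition $\det s=1$ gives $i\equiv j \bmod 2$, so $v\cong s$ or $v\cong c$, which is also excluded.

If $v$ splits into four planes, then $g$ and $h$ commute, contrary to Step 1. The remaining types of decomposition are $2+6$, $2+3+3$, $4+4$ and $2+2+4$.

\medskip\noindent
{\bf 4. The types $2+6$ and $2+3+3$.}
On an invariant plane $G$ acts by a complex character $x$, and $s$ becomes a complex four-dimensional representation. The kernel of $x$ is neutral, so it fixes a vector of $s$. The quotient by this kernel is cyclic, so $G$ preserves a complex line in $s$.

The stabilizer of such a line preserves a complex structure on the six remaining directions. As real representations we therefore have
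\[
v=x\oplus U,\qquad s=y\oplus z^{-1}U,\qquad c=z\oplus yU,\qquad yz=x,\quad \det U=z/y ,
\]
with characters $y,z\neq1$ and a complex three-dimensional representation $U$. For the present types $U$ is irreducible, and $(*)$ applies.

Exchanging $s$ and $c$ if necessary, we may assume that $z^{-1}U\cong U$ over $\R$. Since $\alpha\neq0$, we have $y\ne x^{\pm1}$, so $(*)$ gives $z=x^{\pm1}$. As $y\neq1$, this means $z=x^{-1}$, $y=x^2$ and $\det U=x^{-3}$. Now $xU$ has trivial determinant and is equivalent to $U$ or $\bar U$. Hence $x^3=1$ and $y=x^{-1}$, a contradiction.

\medskip\noindent
{\bf 5. The type $4+4$.}
In this step and the next we replace $G$ by its preimage in $Spin(4)\times Spin(4)=SU(2)^4$. Let $\rho_1,\dots,\rho_4$ be the four doublets, with traces $t_i$. Then
\begin{gather*}
v=t_1t_2+t_3t_4,\qquad s=t_1t_3+t_2t_4,\qquad c=t_1t_4+t_2t_3,\\
\alpha=(t_1-t_4)(t_2-t_3),\qquad\beta=(t_1-t_3)(t_2-t_4).
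\end{gather*}
We shall use $t_i(k^2)=t_i(k)^2-2$. If $t_i(t_j-t_l)=0$ on $G$, evaluation at $k^2$ shows that $t_j(k)=\pm t_l(k)$ even where $t_i(k)=0$.

The hypothesis of $(*)$ can fail only if, after relabelling, $t_1t_2=t_1t_3=t_2t_4$. Then $\alpha$ vanishes unless $t_1=t_2=0$, and such elements are neutral. So $\alpha=0$, which is excluded.

Thus $(*)$ applies, and one summand of $v$ occurs in $s$ and the other in $c$. After relabelling,
\[
t_1(t_2-t_3)=0,\qquad\text{and either}\quad t_4(t_3-t_1)=0\quad\text{or}\quad t_3(t_4-t_2)=0,
\]
identically on $G$. At $g$ we have $t_2\ne t_3$, so $t_1=0$ and $t_3=-t_2\ne0$. Then $\beta(g)=0$ gives $t_4=t_2$, which rules out the first alternative. At $h$ we have $t_2\neq t_4$, so $t_3=0$ and $t_2=-t_4\neq0$. The first relation now gives $t_1=0=t_3$. Hence $\beta(h)=0$, a contradiction.

\medskip\noindent
{\bf 6. The type $2+2+4$.}
Here $\rho_1$ and $\rho_2$ have abelian image. As in Step 4, $s$ contains a complex line, so one of the other two doublets, say $\rho_3$, also has abelian image. By Step 1, the group $H=\rho_4(G)$ is non-abelian. The commutator subgroup of $G$ is $G'=1\times1\times1\times H'$.

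Let $\Omega$ be the set where $t_3\notin\{t_1,t_2\}$. It is a union of cosets of $G'$, and on it $t_4\in\{t_1,t_2\}$.

Suppose that $t_4(k)\neq0$ for some $k\in\Omega$. The average of $t_4$ over $kG'$ is zero, so some $k'\in kG'$ has $t_4$ of the opposite sign. We can choose $k'$ to commute with $k$. If $-1\in H'$, take $\rho_4(k')=-\rho_4(k)$. Otherwise $H$ is binary dihedral, and all its elements of non-zero trace commute. One of $k,k'$ has $t_4=t_2$ and is an $\alpha$-element. The other has $t_4=t_1$ and is a $\beta$-element. This contradicts Step 1.

So $t_4=t_1t_2=0$ on $\Omega$. For $k\in\Omega$ the element $k^2$ is central, and hence neutral by Step 1. If $t_2(k)=0$, then $t_3(k)\neq0$ and $\alpha(k^2)=-t_1(k)^2t_3(k)^2$, so $t_1(k)=0$. The case $t_1(k)=0$ is symmetric. Thus $t_1=t_2=t_4=0$ on $\Omega$, and neither $g$ nor $h$ lies in $\Omega$. Consequently
\[
t_1=t_3\ne t_2\ \text{ at } g,\qquad t_2=t_3\neq t_1\ \text{ at } h .
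\]

Consider finally the abelian group of all quadruples $(\rho_1(k),\rho_2(k),\rho_3(k),\pm\rho_1(k))$ with $k\in G$. It satisfies \eqref{F}: this is automatic outside $\Omega$, and on $\Omega$ the first and last traces both vanish. The element $(h,+)$ is a $\beta$-element. If $t_1(g)\ne0$, then $(g,-)$ is an $\alpha$-element, and otherwise $(g^2,-)$ is one. This contradicts Step 1 and completes the proof. \qed

\section{Further perspectives and conclusions}

$MSDS$ exists on entire moduli spaces in each of the three frameworks of \cite{K}. On the orbifold (\ref{ab}), the massless excess $n_B-n_F$ is $432$ in type IIB, $216$ in type IIA and in the orientifold, and $5184$ in the $Spin(32)/\Z_2$ heterotic string. The massive levels are paired at all radii by the zero modes of two world-sheet supercurrents.

The cosmological proposal of \cite{K} calls for a tachyon-free path from a string-scale $MSDS$ vacuum to a large space-time. The present vacua provide such paths, along which the degeneracy is never broken and the one-loop vacuum energy is constant.

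The closing question of \cite{K} was whether unbroken $MSDS$ is possible in four dimensions. We have found it in four-dimensional theories on $\R^{1,1}\times T^2/\Z_3$, for a base of any size. Within the class treated by the theorem, a flat four-dimensional space-time is not possible without supersymmetry. Indeed, if $G$ fixes a vector, (d) implies that it fixes a spinor.

Our results concern the free spectrum and the one-loop vacuum amplitude. We have not shown that the pairing survives string interactions or a resolution of the orbifold singularities. The classification also leaves out discrete torsion and asymmetric orbifolds, the latter including the original vacua of \cite{K}.

\begin{thebibliography}{99}

\bibitem{K} C.~Kounnas, ``Massive boson-fermion degeneracy and the early structure of the universe,'' arXiv:0808.1340.

\bibitem{FKT} I.~Florakis, C.~Kounnas and N.~Toumbas, ``Marginal deformations of vacua with massive boson-fermion degeneracy symmetry,'' arXiv:1002.2427.

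\bibitem{FK} I.~Florakis and C.~Kounnas, ``Orbifold symmetry reductions of massive boson-fermion degeneracy,'' arXiv:0901.3055.

\bibitem{KKS} S.~Kachru, J.~Kumar and E.~Silverstein, ``Vacuum energy cancellation in a non-supersymmetric string,'' arXiv:hep-th/9807076.

\bibitem{GN} S.~Groot Nibbelink, O.~Loukas, A.~M\"utter, E.~Parr and P.~K.~S.~Vaudrevange, ``Tension between a vanishing cosmological constant and non-supersymmetric heterotic orbifolds,'' arXiv:1710.09237.

S.~Groot Nibbelink, ``Nonexistence of locally but not globally supersymmetric orbifolds,'' arXiv:1903.03789.

\bibitem{LMT} V.~Larotonda, M.~Montero and M.~Tartaglia, ``Asymmetric orbifolds with vanishing one-loop vacuum energy,'' arXiv:2602.07113.

B.~Fraiman, V.~Larotonda and M.~Tartaglia, ``Non-abelian asymmetric orbifolds with vanishing one-loop vacuum energy,'' arXiv:2607.15349.

\bibitem{Witt} F.~Witt, ``Special metrics and triality,'' arXiv:math/0602414.

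\bibitem{SVW} S.~Sethi, C.~Vafa and E.~Witten, ``Constraints on low-dimensional string compactifications,'' arXiv:hep-th/9606122.

\bibitem{DHVW} L.~J.~Dixon, J.~A.~Harvey, C.~Vafa and E.~Witten, ``Strings on orbifolds,'' Nucl.\ Phys.\ B {\bf 261} (1985) 678; B {\bf 274} (1986) 285.

\bibitem{Duncan} J.~F.~Duncan, ``Super-moonshine for Conway's largest sporadic group,'' arXiv:math/0502267.

\bibitem{VW} C.~Vafa and E.~Witten, ``A one-loop test of string duality,'' arXiv:hep-th/9505053.

\bibitem{Z3} C.~Angelantonj, M.~Bianchi, G.~Pradisi, A.~Sagnotti and Ya.~S.~Stanev, ``Chiral asymmetry in four-dimensional open-string vacua,'' arXiv:hep-th/9606169.

G.~Aldazabal, D.~Badagnani, L.~E.~Ib\'a\~nez and A.~M.~Uranga, ``Tadpole versus anomaly cancellation in $D=4,6$ compact IIB orientifolds,'' arXiv:hep-th/9904071.

\bibitem{ABKW} I.~Antoniadis, C.~Bachas, C.~Kounnas and P.~Windey, ``Supersymmetry among free fermions and superstrings,'' Phys.\ Lett.\ B {\bf 171} (1986) 51.

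\end{thebibliography}
\end{document}
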